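# Diagonals, Norms, and Structured Complex Orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Carmeli and Luecke's *Tate-valued Characteristic Classes II*. We identify the Frobenius of $MU$ with their sharp map using the diagonal of a sphere, and we read off cyclotomic rigidity from the class $[\mathbb{CP}^1]$. The chief simplification concerns the non-existence of $p$-typical $\mathbb E_5$ orientations, where two congruences proved by hand replace the computer calculations. The same argument shows that the Quillen idempotent is not $\mathbb E_{2p-1}$ at any odd prime.

## 1 Introduction

### 1.1 Background and Main Results

The $\mathbb E_\infty$ structure of $MU$ gives rise to power operations, which were introduced by tom Dieck ([tD68]) and expressed through the universal formal group law by Quillen ([Qui71]). These operations restrict how commutative an orientation $MU\to R$ can be. Chadwick and Mandell ([CM15]) showed that every orientation of an even $\mathbb E_2$ ring is $\mathbb E_2$. Johnson and Noel ([JN10]) found obstructions to $p$-typical $H_\infty$ orientations for $p\le 13$ by computer, and Sukarto ([Suk26]) has treated the remaining primes. Lawson ([Law18]) and Senger ([Sen24]) showed that the Quillen idempotent is not $\mathbb E_{2p+3}$.

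Carmeli and Luecke ([CL25]) attach an $\mathbb E_\infty$ map $\#_W\colon MU\to MU^{tG}$ to a suitable representation $W$ of a group $G$. Their introduction states three theorems, and we reprove each of them. We use their definitions but none of their results.

**Theorem A** (2.3). *For the complex regular representation $\rho$ of $C_p$, the $\mathbb E_\infty$ ring maps $\#_\rho,\ \mathrm{Fr}\colon MU\to MU^{tC_p}$ are homotopic.*

The original proof relies on the categorical description of the Frobenius in [Car23]. We start from the definition of Nikolaus and Scholze and observe that both maps come from the diagonal $V\to V^{\oplus p}$.

The sharp maps for the circle group lift the Frobenius and make $MU$ a cyclotomic base.

**Theorem B** (3.1). *Every endomorphism of this cyclotomic base is the identity as a homotopy ring map.*

Here the saving is modest: we reach the same differential equation as [CL25], but from a single homotopy class. The largest saving is in the third theorem.

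**Theorem C** (4.4, 4.7).

1. *Let $R$ be an $\mathbb E_\infty$ ring with $L_{T(1)}R\neq0$ at the prime $2$. Then no $2$-typical orientation $MU\to R$ is an $\mathbb E_5$ map.*
2. *At every odd prime $p$, the Quillen idempotent $MU\to MU_{(p)}$ is not an $\mathbb E_{2p-1}$ map. In particular, it is not $\mathbb E_5$ at $p=3$.*

In [CL25], part (1) rests on the chromatic Nullstellensatz and on two series computed by machine in [JN10]. The bound at $p=2$ in [Suk26] is taken from that argument. Part (2) is proved in [CL25] for $p=3$ by a further computer expansion. Our proof uses neither a computer nor the Nullstellensatz, and it is independent of Theorem A. For $p\geq5$, part (2) appears to be new, and it improves Senger's bound by four.

### 1.2 Conventions

"Monoidal" means lax symmetric monoidal. We write $F$ for the formal group law at hand, $\ell$ for its logarithm, and $\langle p\rangle(t)=[p](t)/t$. Universally, $\ell(x)=\sum_{n\ge1}[\mathbb{CP}^{n-1}]x^n/n$.

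The Quillen idempotent has image $BP_*\subset (MU_{(p)})_*$. It fixes the classes $a_j=[\mathbb{CP}^{p^j-1}]$ and kills the other projective spaces. An orientation is *$p$-typical* if its effect on $p$-local homotopy groups factors through this projection. The Hazewinkel generators satisfy $a_n=\sum_{i<n}p^{n-1-i}a_iv_{n-i}^{p^i}$ ([Rav86, A2.2]). Hence

$$a_1=v_1,\qquad a_2=a_1^{p+1}+pv_2,\qquad a_j\equiv v_1^{(p^j-1)/(p-1)}\pmod p. \tag{1}$$

In particular, $v_2$ lies in $MU_*$.

### 1.3 Acknowledgments

Several ideas below are borrowed. The comparison of the Tate diagonal with the diagonal of a space is from [NS18]. It also underlies a second proof of Theorem A, sketched in [CL25, §2.3] and credited there to the Chicago Malort seminar. Lemma 2.2 is a variant of the multiplicative Yoneda lemma of [Nik16].

Testing power operations on the kernel of an orientation is the method of McClure and of Johnson and Noel (see [JN10]). Its restriction to configuration spaces, and the use of the Todd orientation, follow [CL25]. The description of power operations by norms is Ando's ([And95]), and formula (4) is used in various forms in [Law18], [Sen24] and [CL25]. Strickland ([Str99]) computed a lower-order part of the $2$-primary operation by hand. The new calculations are Lemmas 4.3 and 4.6.

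## 2 The sharp map and the Frobenius of $MU$

In this section we write the sharp map as a cocone and compare it with the cocone of the Frobenius.

### 2.1 The sharp map

Let $\mathcal V=\coprod_n BU(n)$ be the $\mathbb E_\infty$ monoid of complex vector spaces, and let $\mathcal K=\Omega^\infty ku$ be its group completion. The functor $J(V)=\mathbb S^V$ on $\mathcal K$ is strong monoidal, and $MU$ is its colimit over $BU\subset\mathcal K$. Write $\iota_V\colon\mathbb S^V\to MU$ for the colimit cocone. For an $\mathbb E_\infty$ ring $R$, composition with $\iota$ identifies $\mathbb E_\infty$ maps $MU\to R$ with monoidal transformations from $J|_{BU}$ to the constant functor $R$ ([ACB19]).

We need two representations $W=\mathbb C\oplus\overline W$. One is $\rho$, for $G=C_p$. The other is $\mathbb C\oplus L$, for the circle $G=\mathbb T$ with standard character $L$. In both cases $G$ acts freely on $\overline W\setminus0$.

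We recall the definition from [CL25, §2.1]. For $V\in\mathcal V$, the inclusion $\mathbb S^V\to\mathbb S^{W\otimes V}$ has a cofiber built from finitely many free cells. It is therefore invertible modulo induced objects, and this monoidal isomorphism extends to $\mathcal K$. Applying $(-)^{tG}$ gives a monoidal transformation

$$\varepsilon_V\colon \mathbb S^V\to(\mathbb S^{W\otimes V})^{tG},\qquad V\in\mathcal K,$$

which over $\mathcal V$ is induced by the inclusion.

The orientation $\#_W=\#_W(\mathrm{id})$ is defined by following the extended isomorphism with the Thom isomorphism $\mathbb S^{W\otimes V}\otimes MU\simeq MU$. The latter is the $MU$-linear extension of $\iota_{W\otimes V}$. So the definition reads

$$\#_W\circ\iota_V=(\iota_{W\otimes V})^{tG}\circ\varepsilon_V,\qquad V\in BU. \tag{2}$$

The effect on the coordinate $x\in MU^2(\mathbb{CP}^\infty)$ follows. For a line bundle $\xi$ on $\mathbb{CP}^n$, the Thom class of $W\otimes\xi$ restricts to the Thom class of $\xi$ times the Euler class $e(\overline W\otimes\xi)$. By multiplicativity, the corresponding factor for $\xi-1$ is $e(\overline W\otimes\xi)/e(\overline W)$. Take $e(\xi)=x$, restrict to the zero section, and let $n$ grow. With $t$ the Euler class of the standard character, we get

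$$\#_\rho(x)=x\prod_{i=1}^{p-1}\frac{x+_F[i](t)}{[i](t)},\qquad \#_{\mathbb C\oplus L}(x)=x\,\frac{x+_Ft}{t}. \tag{3}$$

### 2.2 Comparison with the Frobenius

The functor $T_p(X)=(X^{\otimes p})^{tC_p}$ is monoidal, and so is the Tate diagonal $\Delta\colon\mathrm{id}\to T_p$ ([NS18, III.3.1]). For an $\mathbb E_\infty$ ring with $p$-fold multiplication $\mu$, the Frobenius is defined as $\mu^{tC_p}\circ\Delta$ ([NS18, IV.1.1]). Two uniqueness statements supply all the coherence we need.

**Lemma 2.1.** *Let $\Phi\colon\mathcal K\to\mathrm{Sp}$ be monoidal. Two monoidal transformations $J\to\Phi$ are homotopic if their restrictions to $\mathcal V$ are.*

*Proof.* The pairs $(V,\ \mathbb S^V\to\Phi(V))$ form an $\mathbb E_\infty$ monoid $\mathcal E$ over $\mathcal K$, and monoidal transformations are sections of $\mathcal E\to\mathcal K$. By the universal property of group completion, sections are the same as those lifts of $\mathcal V\to\mathcal K$ that land in the units of $\mathcal E$. These form a union of components of the space of all lifts. ∎

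**Lemma 2.2.** *Let $\Phi$ be a monoidal functor from finite pointed spaces to spectra. Any two monoidal transformations $\Sigma^\infty\to\Phi$ are homotopic.*

*Proof.* Monoidal functors are the commutative algebras for Day convolution ([Gla16]), whose unit here is $X\mapsto\Sigma^\infty_+X$. The unit map of the algebra $U=\Sigma^\infty$ is the projection $\Sigma^\infty_+X\to\Sigma^\infty X$, which has a natural section. Thus $U\to U\otimes U$ has a right inverse. Multiplication is a left inverse, so both are equivalences. Since $U\otimes U$ is the coproduct of algebras, the diagonal of $\mathrm{Map}(U,\Phi)$ is an equivalence. This space is therefore empty or contractible. ∎

**Theorem 2.3.** *There is a homotopy of $\mathbb E_\infty$ ring maps $\mathrm{Fr}\simeq\#_\rho$.*

*Proof.* The diagonal $X\to X^{\wedge p}$ of a pointed space gives a monoidal transformation

$$\Sigma^\infty X\to(\Sigma^\infty X^{\wedge p})^{hC_p}\to T_p(\Sigma^\infty X).$$

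By Lemma 2.2 it is $\Delta$. For $X=S^V$, the diagonal is the compactification of $V\to V^{\oplus p}=\rho\otimes V$, the inclusion of the trivial summand. So $\Delta_{\mathbb S^V}\simeq\varepsilon_V$ monoidally over $\mathcal V$, and hence over $\mathcal K$ by Lemma 2.1.

The cocone $\iota$ is a strong monoidal functor $BU\to\mathrm{Sp}_{/MU}$, so it commutes with $p$-th tensor powers. That is, $\mu\circ\iota_V^{\otimes p}\simeq\iota_{\rho\otimes V}$, equivariantly and monoidally. Naturality of $\Delta$ now gives monoidal homotopies

$$\mathrm{Fr}\circ\iota_V\simeq(\mu\circ\iota_V^{\otimes p})^{tC_p}\circ\Delta_{\mathbb S^V}\simeq(\iota_{\rho\otimes V})^{tC_p}\circ\varepsilon_V .$$

The right side is the cocone (2). ∎

## 3 Rigidity of the lift of Frobenius

At $p=2$, the cyclotomic base structure of [CL25, §3] is $\psi=\#_{\mathbb C\oplus L}\colon MU\to MU^{t\mathbb T}$ followed by $2$-completion. Completion is injective on $\pi_*MU^{t\mathbb T}=MU_*((t))$. So Theorem B follows from the next statement.

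**Theorem 3.1.** *A homotopy ring map $\phi\colon MU\to MU$ with $\psi\phi=\phi^{t\mathbb T}\psi$ on $\pi_2$ is the identity.*

*Proof.* By (3), $\psi(x)=x+x^2/(t\ell'(t))+\cdots$. The quadratic term of $(\psi_*\ell)(\psi(x))=\ell(x)$ gives

$$\psi[\mathbb{CP}^1]=[\mathbb{CP}^1]-\frac{2}{t\ell'(t)}.$$

Write $\phi(x)=f(x)$ and $\phi[\mathbb{CP}^1]=c[\mathbb{CP}^1]$ with $c\in\mathbb Z$. Differentiating $(\phi_*\ell)(f(t))=\ell(t)$ shows that $\phi^{t\mathbb T}$ sends $t\ell'(t)$ to $f(t)\ell'(t)/f'(t)$. The hypothesis thus says $tf'(t)=cf(t)$. The linear term gives $c=1$, and then $f(t)=t$ because $MU_*$ is torsion free. ∎

## 4 Obstructions to $\mathbb E_n$ orientations

In this section we reduce Theorem C to congruences for one power series $\lambda$, and then compute that series.

### 4.1 Power operations and the norm

A class $a\in MU_{2d}$ gives a map $(\mathbb S^{2d})^{\otimes p}_{h\Sigma_p}\to MU$. Its source is the Thom spectrum of a complex bundle, so it determines a class in $MU^{-2dp}(B\Sigma_p)$. The restriction of this class to $BC_p$ is the power operation

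$$P(a)\in MU^*[[t]]/[p](t).$$

We use two classical facts.

* **Quillen** ([Qui71]; see also [JN10, §§4–5]). Modulo $\langle p\rangle(t)$, the operation $P$ is a ring homomorphism, and $\prod_{i=0}^{p-1}(x+_F[i](t))$ is a homomorphism of formal group laws $F\to P_*F$.
* **Cohen** ([Coh76, Theorem 5.2]; see also [BLZ15, §1]). For odd $n\ge3$, the map $\mathrm{Conf}_p(\mathbb R^n)/\Sigma_p\to B\Sigma_p$ is an isomorphism on mod $p$ homology in degrees at most $(n-1)(p-1)$. For $p=2$ this map is just $\mathbb{RP}^{n-1}\subset\mathbb{RP}^\infty$.

**Proposition 4.1.** *Let $R$ be a $p$-local $\mathbb E_\infty$ ring and $\phi\colon MU\to R$ an $\mathbb E_{2k+1}$ map, with $k\geq1$. Put $m=k(p-1)$. If $\phi(a)=0$, then $\phi(P(a))$ vanishes in $R^*[t]/([p](t),t^{m+1})$.*

*Proof.* The map $\phi$ commutes with the $p$-fold multiplications parametrized by $C=\mathrm{Conf}_p(\mathbb R^{2k+1})$. So the class in $R^*(B\Sigma_p)$ defining $\phi(P(a))$ vanishes on $C/\Sigma_p$.

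By Cohen's theorem, the stable cofiber of $C/\Sigma_p\to B\Sigma_p$ is $p$-locally $2m$-connected. Any map from a $2m$-dimensional complex to $B\Sigma_p$ therefore lifts to $C/\Sigma_p$, stably and $p$-locally. Hence $\phi(P(a))$ vanishes on the $2m$-skeleton of the lens space $\Lambda=S^{2m+1}/C_p$. On $\Lambda$ it is then $r$ times the class of the top cell, for some $r\in R_*$.

Consider the Gysin sequence of the circle bundle $\pi\colon\Lambda\to\mathbb{CP}^m$, whose Euler class is $[p](t)$. Our class is pulled back from $\mathbb{CP}^m$, so $\pi_!$ kills it. But $\pi_!$ sends the top class to $\pm t^m$, so $r=0$. Thus the class vanishes on $\Lambda$, and exactness gives the claim. ∎

**Construction 4.2.** Let $A$ be a $p$-adically complete domain of characteristic zero with a ring map $MU_*\to A$. We ignore gradings. Let $\tau\in A$ be a topologically nilpotent root of $\langle p\rangle$. Setting $t=\tau$ turns $P$ into a ring map $P_\tau\colon MU_*\to A$. Put

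$$N=\prod_{i=0}^{p-1}\bigl(x+_F[i](\tau)\bigr)\in A[[x]].$$

The linear coefficient of $N$ is a unit times $\tau^{p-1}$, and $\tau$ divides $p$. So there is a unique series $\lambda=\sum_{n\geq1}\lambda_nN^n$ over $A[1/p]$ with

$$\lambda(N)=p\,\ell(x).$$

By Quillen's theorem, $\lambda/\lambda_1$ is the logarithm of $(P_\tau)_*F$. Therefore

$$P_\tau[\mathbb{CP}^{n-1}]=n\lambda_n/\lambda_1. \tag{4}$$

### 4.2 The prime 2

Let $A$ be the $2$-adic completion of $BP_*[v_1^{-1}]$. Then $\ell(x)=\sum_j a_jx^{2^j}/2^j$, and every $a_j$ is a unit by (1). Since $\langle2\rangle(2s)/2\equiv1-v_1s\pmod 2$, Hensel's lemma gives a root $\tau$ of $\langle 2\rangle$ that is twice a unit. In particular, $\lambda_1=2/\tau$ is a unit.

**Lemma 4.3.** *The coefficients $\lambda_3,\lambda_5$ lie in $A$, and $a_1^2\lambda_5+a_2^2\lambda_3\equiv4v_1^{11}\pmod 8$.*

*Proof.* Put $\bar x=x+_F\tau$. Then $N=x\bar x$, $\ \ell(\bar x)=\ell(x)$, and $\bar x\equiv x\pmod2$. As $N\equiv x^2\pmod 2$, the ring $A[[x]]$ is free over $A[[N]]$ on $1,x$. So the invariants of the involution $x\mapsto\bar x$ are $A[[N]]$, and

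$$q_j=\tfrac12\bigl(x^{2^j}+\bar x^{2^j}\bigr)\in A[[N]].$$

Write $\sigma=q_0$. The recursion $q_{j+1}=2q_j^2-N^{2^j}$ gives

$$q_1=2\sigma^2-N,\qquad q_2=N^2+8\sigma^2(\sigma^2-N),\qquad q_j\equiv N^{2^{j-1}}\pmod{2^{2j-1}}\quad(j\ge2).$$

Now take the difference and the sum of the two equal logarithms:

$$0=\frac{\ell(x)-\ell(\bar x)}{x-\bar x}=\sum_{j\ge0}a_j\,q_0\cdots q_{j-1},\qquad \lambda=\ell(x)+\ell(\bar x)=\sum_{j\ge0}2^{1-j}a_jq_j .$$

Both sums converge coefficientwise. Call a series *even* if it involves only even powers of $N$, and define the even series

$$H=\sum_{j\ge2}a_jN^{2^{j-1}-2}=a_2+a_3N^2+O(N^6).$$

The two identities reduce to

$$0\equiv1+a_1\sigma+\sigma(2\sigma^2-N)H\pmod4, \tag{5}$$

$$\lambda\equiv-a_1N+2\sigma+2a_1\sigma^2+4a_2\sigma^2(\sigma^2-N)+(\text{even})\pmod{8A[[N]]}. \tag{6}$$

Subtract $2\sigma$ times (5) from (6). Since $\sigma^4$ is even modulo $2$, we obtain

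$$\lambda\equiv-a_1N+2N(H-2a_2)\sigma^2+(\text{even})\pmod{8A[[N]]}.$$

By (5), $\sigma\equiv(a_1-NH)^{-1}\pmod 2$, so $\sigma^2\equiv(a_1-NH)^{-2}\pmod4$. The even part of this last series is

$$\sum_{i\ge0}(2i+1)\frac{(NH)^{2i}}{a_1^{2i+2}}\equiv\frac1{a_1^2+N^2H^2}\pmod4,$$

because $2i+1\equiv(-1)^i\pmod 4$. Thus the odd part of $\lambda$ has coefficients in $A$ and satisfies

$$(\lambda_{\mathrm{odd}}+a_1N)(a_1^2+N^2H^2)\equiv2N(H-2a_2)\pmod8. \tag{7}$$

The coefficient of $N$ in (7) gives $\lambda_1+a_1\equiv-2a_2/a_1^2$. The coefficient of $N^5$ gives

$$a_1^2\lambda_5+a_2^2\lambda_3\equiv-2a_2a_3(\lambda_1+a_1)\equiv4a_2^2a_3/a_1^2\pmod 8.$$

By (1), this is $4v_1^{11}$ modulo $8$. ∎

**Theorem 4.4.** *If an $\mathbb E_\infty$ ring $R$ has a $2$-typical $\mathbb E_5$ orientation $\phi$, then $L_{T(1)}R=0$ at the prime $2$.*

*Proof.* Replace $R$ by $L_{T(1)}R=L_{K(1)}R$ ([Mah81]). The class $v_1$ and the classes $1-2r$, for $r\in\pi_0R$, act invertibly on $K(1)_*R$, so they are units.

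Thus $\phi$ induces a ring map $A/8\to R_{2*}/8$. The image of $\tau$ satisfies $\tau^3=0$ and $[2](\tau)=0$. Since $\phi$ kills $[\mathbb{CP}^2]$ and $[\mathbb{CP}^4]$, Proposition 4.1 with $k=2$ shows that this map kills $P_\tau[\mathbb{CP}^2]$ and $P_\tau[\mathbb{CP}^4]$. By (4) it kills $\lambda_3$ and $\lambda_5$, and by Lemma 4.3 it kills $4$. So $4=8r$ for some $r\in\pi_0R$, and hence $4=0$.

On $\pi_0$ of a $K(1)$-local $\mathbb E_\infty$ ring there is an operation $\theta$ with $\theta(n)=(n-n^2)/2$ for integers $n$ ([Hop14]). Applying it to $4=0$ gives $6=0$, so $2=0$. Applying it again gives $1=0$. ∎

**Remark 4.5.** As a check, solve (7) for $\lambda_3$ and $\lambda_5$ in terms of the Hazewinkel generators. Modulo $8$, one finds

$$P_\tau[\mathbb{CP}^2]\equiv\tau^2(v_1^6+v_2^2),\qquad P_\tau[\mathbb{CP}^4]\equiv\tau^2v_1^4v_2^2.$$

These agree with the leading coefficients found by computer in [JN10, Theorem 2.5].

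### 4.3 Odd primes

Let $p$ be odd and let $A=\mathbb Z_p[\zeta_p]$. Take the formal group law with logarithm $\ell(x)=\sum_jx^{p^j}/p^j$, so that every $a_j$ maps to $1$. The Artin–Hasse exponential $E(x)=\exp\ell(x)\in\mathbb Z_p[[x]]$ identifies it with the multiplicative group. Define $\tau$ by $E(\tau)=\zeta_p$. It is a root of $\langle p\rangle$ and a uniformizer of $A$.

**Lemma 4.6.** *We have $\lambda(N)\equiv\ell(N)-p^{p-1}N\pmod{p^pA[[N]]}$.*

*Proof.* Put $y=[p](x)$, so that $\lambda(N)=\ell(y)$. Since $y\equiv x^p\pmod p$, the ring $A[[x]]$ is free over $A[[y]]$ on $1,x,\dots,x^{p-1}$. The translations by the $[i](\tau)$ are $p$ distinct automorphisms over $A[[y]]$. So $N$ is the norm of $x$, that is, the determinant of multiplication by $x$.

Let $D=\ell'(y)^{-1}\,d/dy$, which is differentiation with respect to $\ell(y)$. It preserves $\mathbb Z_p[[y]]$. Modulo $p$, both $D$ and $D^p$ are continuous derivations fixing $E(y)=1+y+\cdots$, so $D^p\equiv D\pmod p$.

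The shape of the logarithm gives $\ell(x^p)=\ell(y)-px$. By Taylor's formula,

$$x^p=\sum_{r\ge0}\frac{(-p)^r}{r!}\,D^r(y)\,x^r .$$

For $r>p$, the valuation of $p^r/r!$ is at least $r-\frac{r-1}{p-1}>p-1$. For $r=p$, Wilson's theorem gives $(-p)^p/p!\equiv p^{p-1}\pmod{p^p}$. Hence

$$(1-p^{p-1}Dy)\,x^p\equiv y+b_1x+\dots+b_{p-1}x^{p-1}\pmod{p^p},\qquad b_r\in A[[y]].$$

Taking the determinant of the companion matrix, we get

$$N\equiv\frac{y}{1-p^{p-1}Dy}\equiv y+p^{p-1}\frac{y}{\ell'(y)}\pmod{p^pA[[y]]}.$$

In particular, $A[[N]]=A[[y]]$.

Finally, expand $\ell(N)$ about $y$. The terms of order $r\ge2$ vanish modulo $p^p$, because $\ell^{(r)}/(r-1)!$ is integral and $p^{r(p-1)}/r\in p^p\mathbb Z_p$. So $\ell(N)\equiv\ell(y)+p^{p-1}y\equiv\lambda(N)+p^{p-1}N$. ∎

**Theorem 4.7.** *At an odd prime $p$, the Quillen idempotent is not an $\mathbb E_{2p-1}$ map.*

*Proof.* Suppose it is. The Todd orientation $MU_{(p)}\to ku_{(p)}$ is $\mathbb E_\infty$ ([Joa04]) and sends $[\mathbb{CP}^n]$ to $\beta^n$. So the composite $\phi\colon MU\to ku_{(p)}$ is $\mathbb E_{2p-1}$. After setting $\beta=1$ it classifies the formal group law above, and $\phi(v_2)=0$ by (1). Proposition 4.1 with $k=p-1$ gives

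$$P_\tau(v_2)\in\tau^{(p-1)^2+1}A=p^{p-1}\tau A .$$

Now put $u=1/\lambda_1$. By Lemma 4.6 and (4),

$$u\equiv1+p^{p-1}\pmod{p^p},\qquad P_\tau(a_1)\equiv P_\tau(a_2)\equiv u\pmod{p^{p+1}}.$$

Therefore

$$p\,P_\tau(v_2)=P_\tau(a_2)-P_\tau(a_1)^{p+1}\equiv u(1-u^p)\equiv-p^p\pmod{p^{p+1}}.$$

So $P_\tau(v_2)$ is $p^{p-1}$ times a unit, which is a contradiction. ∎
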